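\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\dt}{\mathrm{td}}
\newcommand{\FTD}{\mathrm{FTD}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}

\title{Every cubic graph is covered exactly twice\\
by four total dominating sets: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2026, Kwon, Park, and Sano settled a conjecture of Goddard and Henning by covering the vertices of any cubic graph exactly twice with four total dominating sets.
Their proof depends on McCuaig's structure theory for even directed cycles.
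We give a short self-contained proof that uses only edge counting and elementary linear algebra.
\end{abstract}

\section{Introduction}

We consider finite simple graphs, and finite hypergraphs in which hyperedges may be repeated.
A \emph{transversal} of a hypergraph is a vertex set meeting all hyperedges, and a \emph{total dominating set} of a graph $G$ is a vertex set meeting all open neighborhoods $N_G(v)$.
The \emph{total domatic number} $\dt(G)$, due to Cockayne, Dawes, and Hedetniemi~\cite{CDH}, is the maximum size of a family of disjoint total dominating sets.

A cubic graph need not satisfy $\dt(G)\ge2$, as the Heawood graph shows.
Goddard and Henning~\cite{GH} studied the relaxation $\FTD(G)$, the supremum of $k/r$ over all families of $k$ total dominating sets, repetitions allowed, that use no vertex more than $r$ times.
Cubic graphs do satisfy $\FTD(G)\ge2$, by a theorem of Henning and Yeo~\cite{HY17}.
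Goddard and Henning conjectured that one can always take $k=4$ and $r=2$, and asked whether the same holds for transversals of $3$-uniform $3$-regular hypergraphs~\cite[Conjecture~38 and Question~39]{GH}.
Kwon, Park, and Sano recently resolved both problems.

\begin{theorem}[\cite{KPS}]\label{thm:main}
If $G$ is a cubic graph, then there are total dominating sets $T_1,\dots,T_4$ of $G$, not necessarily distinct, that cover each vertex exactly twice.
\end{theorem}

\begin{corollary}[\cite{KPS}]\label{cor:hyper}
If $H$ is a $3$-uniform $3$-regular hypergraph, then there are transversals $T_1,\dots,T_4$ of $H$, not necessarily distinct, that cover each vertex exactly twice.
\end{corollary}

The proof in~\cite{KPS} rests on structure theorems of McCuaig~\cite{McC00}.
These imply that a connected cubic bipartite graph with $\dt(G)=1$ has an induced subgraph isomorphic to the Heawood graph minus a vertex.
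The authors then apply induction, using two reductions and explicit colorings of the removed part.

The proof given here needs neither a structure theorem nor the Heawood graph, and every fact that it uses is proved below.
Apart from one easy case, we find two vertices $u,v$ of a connected hypergraph and two partitions $(R,B)$ and $(R',B')$ of the remaining vertices such that
\begin{equation}\label{eq:four}
  R\cup\{u\},\qquad B\cup\{u\},\qquad R'\cup\{v\},\qquad B'\cup\{v\}
\end{equation}
are transversals.
The partitions come from a classical Hall-type condition for $2$-colorability.
To make that condition hold, we pick $u$ and $v$ from a smallest nontrivial vertex set of the incidence graph that is left by at most three edges.

Each partition in~\eqref{eq:four} is a $2$-coloring of all but three hyperedges that leaves a further vertex unused.
Such \emph{free vertices} were studied by Henning and Yeo~\cite{HY16}, who used them in proving $\FTD(G)\ge2$~\cite{HY17}.
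The new point is that $u$ and $v$ can be chosen so that they may exchange roles.

\section{Preliminaries}

\subsection{Basic observations}

Throughout this section, $H=(P,\cL)$ is a connected $3$-uniform $3$-regular hypergraph.
We refer to its vertices as \emph{points} and to its hyperedges as \emph{lines}, and we treat the copies of a repeated line as different lines.
The \emph{incidence graph} $I$ has vertex set $P\cup\cL$ and joins each line to its three points.
Thus $I$ is a simple connected cubic bipartite graph.
For $F\subseteq\cL$, let $N(F)$ be the set of points lying on some line of $F$.
An edge of $I$ \emph{leaves} a set $X\subseteq V(I)$ if it has exactly one end in $X$, and $d(X)$ denotes the number of such edges.

\begin{proposition}\label{prop:count}
The following hold.
\begin{enumerate}
\item[\textup{(i)}] No set $X\subseteq V(I)$ has $d(X)=1$.
\item[\textup{(ii)}] If $F\subseteq\cL$, then $d(F\cup N(F))=3(|N(F)|-|F|)$.
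\item[\textup{(iii)}] If $\emptyset\ne F\subsetneq\cL$, then $|N(F)|>|F|$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $d(X)=1$, then the degree sums $3|X\cap P|$ and $3|X\cap\cL|$ differ by one, which is impossible.
This proves (i).
Exactly $3|F|$ of the $3|N(F)|$ edges incident with $N(F)$ end in $F$, and the others are precisely the edges leaving $F\cup N(F)$.
This proves (ii).
In (iii), the set $F\cup N(F)$ is a nonempty proper subset of $V(I)$, so some edge leaves it, and (ii) applies.
\end{proof}

The next lemma is a result of Lov\'asz~\cite{Lov70}.
We include the linear algebra argument of Seymour~\cite{Sey}.

\begin{lemma}\label{lem:two}
Let $\cA$ be a finite family of subsets of a finite set $W$, with repetitions allowed.
Suppose that, for each $k\ge1$, the union of any $k$ members of $\cA$ has more than $k$ elements.
Then $W$ is the disjoint union of two sets $R$ and $B$, each of which meets every member of $\cA$.
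\end{lemma}

\begin{proof}
We use induction on $|\cA|$, the empty family being trivial.
Take a real unknown $x_w$ for each $w\in\bigcup\cA$.
The system
\[
  \sum_{w\in A}x_w=0\qquad(A\in\cA)
\]
has more unknowns than equations, so it has a nonzero solution $x$.
The members of $\cA$ on which $x$ vanishes identically form a proper subfamily $\cA_0$, and induction gives a partition $(R,B)$ of $W$ for $\cA_0$.
Now reassign every $w$ with $x_w>0$ to $R$ and every $w$ with $x_w<0$ to $B$.
The members of $\cA_0$ are unaffected.
On every other member, $x$ takes both a positive and a negative value, so that member meets both $R$ and $B$.
\end{proof}

This lemma disposes of $4$-cycles in $I$.
The corresponding fact for total domination in cubic graphs was obtained by Akbari, Azimian, Fazli Khani, Samimi, and Zahiri~\cite{Akb} using matchings.

\begin{proposition}\label{prop:four}
If $I$ has a $4$-cycle, then $P$ can be partitioned into two transversals of $H$.
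\end{proposition}

\begin{proof}
Let $\ell_1,\ell_2$ be two lines with two common points $u,v$.
Form $\cA$ from $\cL$ by replacing these two lines with the single set $\{u,v\}$.
A set meeting all members of $\cA$ is a transversal of $H$, so it suffices to check the hypothesis of Lemma~\ref{lem:two}.
Let $U$ be the union of $k\ge1$ members of $\cA$.
If $\{u,v\}$ is not one of them, then $|U|>k$ by Proposition~\ref{prop:count}(iii).
Otherwise $U$ sends $3(k-1)$ edges of $I$ to the other chosen members and at least four edges to $\{\ell_1,\ell_2\}$.
Hence $3|U|\ge3k+1$, and again $|U|>k$.
\end{proof}

\subsection{Small edge cuts of the incidence graph}

We next find a part of $I$ that cuts of size at most three can split only trivially.
Passing to a minimal side of a small cut is a standard device, familiar for instance from tight cut decompositions~\cite{Lov87}.

\begin{lemma}\label{lem:cut}
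If $I$ has no $4$-cycle, then there are a set $X\subseteq V(I)$ and distinct points $u,v\in X$ with the following properties.
\begin{enumerate}
\item[\textup{(a)}] Every line containing $u$ or $v$ belongs to $X$.
\item[\textup{(b)}] If $Y\subseteq V(I)$ and $d(Y)\le3$, then $|X\cap Y|\le1$ or $|X\setminus Y|\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X\subseteq V(I)$ be a smallest set with $|X|\ge2$ and $d(X)\le3$.
It exists because $d(V(I))=0$.

To prove (a), call a vertex of $X$ \emph{inner} if all its neighbors are in $X$.
At most three vertices of $X$ are not inner.
The graph $I[X]$ has at least $(3|X|-3)/2>|X|-1$ edges, so it contains a cycle, and this cycle has length at least six.
Hence $X$ has at least three inner vertices, and so it has two inner points or two inner lines.
Two inner lines share at most one point, so they contain at least five points of $X$, and at least two of those are inner.
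In either case there are two inner points, which we take as $u$ and $v$.

To prove (b), suppose that $d(Y)\le3$ and that both $X\cap Y$ and $X\setminus Y$ have at least two vertices.
Let $a$ be the number of edges between $X\cap Y$ and $V(I)\setminus X$, and let $b$ be the number of edges between $X\cap Y$ and $X\setminus Y$.
Since $d(X)\le3$, we may assume that $a\le1$, replacing $Y$ with its complement if necessary.
Also $b\le d(Y)\le3$.
The minimality of $X$ gives
\[
  a+b=d(X\cap Y)\ge4,
\]
so $a=1$ and $b=3$.
In particular, every edge leaving $Y$ has both ends in $X$.
The edges leaving $Y\setminus X$ are therefore exactly the edges between $X\cap Y$ and $V(I)\setminus X$.
Thus $d(Y\setminus X)=a=1$, contrary to Proposition~\ref{prop:count}(i).
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

\begin{theorem}\label{thm:conn}
Every connected $3$-uniform $3$-regular hypergraph $H=(P,\cL)$ has four transversals that cover each point exactly twice.
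\end{theorem}

\begin{proof}
If the incidence graph $I$ has a $4$-cycle, then two copies of each transversal from Proposition~\ref{prop:four} will do.
Otherwise, take $X$, $u$ and $v$ from Lemma~\ref{lem:cut}.
We claim that
\begin{equation}\label{eq:hall}
  |N(F)\setminus\{v\}|>|F|\qquad\text{for every nonempty set $F$ of lines not containing $u$.}
\end{equation}
Suppose that $F$ violates this.
Since $u$ lies on a line, $F\ne\cL$, and so $|N(F)|>|F|$ by Proposition~\ref{prop:count}(iii).
It follows that $v\in N(F)$ and $|N(F)|=|F|+1$.
By Proposition~\ref{prop:count}(ii), the set $Y=F\cup N(F)$ has $d(Y)=3$.
Now $Y$ contains $v$ and a line through $v$, while its complement contains $u$ and the lines through $u$.
All these vertices lie in $X$ by Lemma~\ref{lem:cut}(a).
This contradicts Lemma~\ref{lem:cut}(b) and proves~\eqref{eq:hall}.

Let $W=P\setminus\{u,v\}$.
By~\eqref{eq:hall}, Lemma~\ref{lem:two} applies to the subsets $\ell\setminus\{v\}$ of $W$, where $\ell$ ranges over the lines not containing $u$.
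It gives a partition $(R,B)$ of $W$ whose two parts meet all these lines.
Hence $R\cup\{u\}$ and $B\cup\{u\}$ are transversals of $H$.
The conclusion of Lemma~\ref{lem:cut} is symmetric in $u$ and $v$, so there is also a partition $(R',B')$ of $W$ such that $R'\cup\{v\}$ and $B'\cup\{v\}$ are transversals.

Among these four sets, $u$ lies only in the first two and $v$ only in the last two.
Each point of $W$ lies in exactly one of the first two and exactly one of the last two.
\end{proof}

Both statements of the introduction follow at once.

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:hyper}]
Given a $3$-uniform $3$-regular hypergraph, apply Theorem~\ref{thm:conn} to each component, and let $T_i$ be the union of the $i$th transversals of the components.
This proves Corollary~\ref{cor:hyper}.
For a cubic graph $G$, apply this to the hypergraph on $V(G)$ that has one hyperedge $N_G(w)$ for each $w\in V(G)$.
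That hypergraph is $3$-uniform and $3$-regular, and the resulting sets $T_1,\dots,T_4$ meet every $N_G(w)$, so they are total dominating sets of $G$.
\end{proof}

\end{document}
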